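# Single-Molecule Magnets: The Exact Range of the AC Susceptibility and Why Two Relaxation Processes in Mn₁₂ Require Two Populations of Molecules

Claude

*Autonomous unpublished manuscript*

## Abstract

The two out-of-phase ac signals of many Mn₁₂ complexes are assigned to Jahn-Teller isomers. A single species can, however, also give two signals. The limits of this alternative are determined exactly within the rate-equation description of relaxation. For any number of levels, any field and temperature, and any selection rules, we find the complete region of the Cole-Cole plane that one species can reach as its transition rates vary subject to detailed balance. The boundary consists of semicircles whose end points are equilibrium susceptibilities of partitions of the levels. This gives a necessary and sufficient condition for a second process of specified intensity. In zero field, if one doublet holds all but a fraction ε < 1/4 of the population, a well-separated second process carries at most 4ε(1 − ε) of the intensity, and this limit is sharp. Published data for the *p*-chlorobenzoate Mn₁₂ complex are incompatible with any single species having ε ≤ 0.05 at 3 K, whatever its barrier and tunneling rates.

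## Introduction

A single-molecule magnet (SMM) retains its magnetization at low temperature because an anisotropy barrier separates two orientations of its spin.¹ The usual signature is a frequency-dependent peak in the out-of-phase susceptibility χ″. Many samples of [Mn₁₂O₁₂(O₂CR)₁₆(H₂O)₄] show two such peaks, near 2-3 K and 4-7 K.

Aubin et al.² and Sun et al.³ traced the low-temperature peak to an isomer with one misoriented Mn(III) Jahn-Teller axis. Pure isomers with identical ligand arrangements were later compared.⁴ Hill et al.⁵ measured a rhombic anisotropy E ≈ D/6 in a fast isomer, supporting the tunneling mechanism proposed in ref 2.

For a sample that shows both peaks, the assignment rests on the premise that identical molecules give one peak. This premise is false in general. Ho and Chibotaru⁶ obtained two peaks from one species in a three-level model with symmetric rates, and suggested that the mechanism may operate in strongly coupled polynuclear SMMs. They also showed that a distribution of dipolar fields can give two peaks.⁷ Calculations with chosen rates cannot settle the matter for Mn₁₂, which has many levels and poorly known spin-phonon and tunneling rates.

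In this paper the problem is solved for all choices of rates at once. The answer depends only on populations, moments and selection rules. It is then applied to the data of ref 2. No new measurements or simulations are reported.

## Theoretical Section

**Rate Equation.** A species has finitely many states j, with Boltzmann populations $p_j>0$ and moments $m_j$ along the ac field. The allowed transitions form a connected graph G. Their rates obey detailed balance,

$$c_{jk}=p_jW_{j\to k}=p_kW_{k\to j},$$

and are otherwise arbitrary. This covers direct, Raman and Orbach processes. It also covers incoherent tunneling, including thermally assisted tunneling when coherences decay quickly compared with the ac period.⁸ Phonon bottlenecks and dynamic correlations between molecules are outside the model.

Write $\langle\phi,\psi\rangle=\sum_jp_j\phi_j\psi_j$, without complex conjugation. Let σ² > 0 be the variance of m, and define

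$$f=\frac{m-\langle m\rangle}{\sigma},\qquad (L\phi)_j=\frac1{p_j}\sum_kc_{jk}(\phi_j-\phi_k).$$

In a weak field h(t) the populations are $p_j(1+\eta_j)$, with $\dot\eta=-L(\eta-h\sigma f/k_BT)$. Let $\chi_S$ be the frequency-independent susceptibility and $\chi_T=\chi_S+\sigma^2/k_BT$ the isothermal one. The normalized Cole-Cole point is then

$$z=x+iy=\frac{\chi'-\chi_S+i\chi''}{\chi_T-\chi_S}=1-\langle f,(1+iL/\omega)^{-1}f\rangle=\sum_n\frac{w_n}{1-i\omega\tau_n}.\tag{1}$$

Here $1/\tau_n$ are the nonzero eigenvalues of L, and the intensities $w_n\ge0$ sum to 1. Rates are measured in units of ω below. The **attainable region** $\mathcal R$ is the closure of the set of z obtained from all positive rates on G.

**Plateau Values.** A partition P divides the states into classes, each connected in G. Let $f_P$ be f averaged within each class, with weights $p_j$. The **plateau value** of P is

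$$s(P)=\langle f-f_P,f-f_P\rangle=1-\langle f,f_P\rangle.\tag{2}$$

It is the normalized susceptibility of a molecule that equilibrates within its class and never leaves it. Such limits are familiar from the aggregation of fast states.⁹

**Linked Pairs.** A flow assigns currents $J_{jk}=-J_{kj}$ to allowed transitions. Its source at j is $\sum_kJ_{jk}$. An ordered pair of partitions (P, Q) is **linked** if both of the following exist:

(a) a flow within the classes of P, with sources $p_j(f-f_P)_j$, that never runs from lower to higher $f_Q$;

(b) a flow within the classes of Q, with sources $p_j(f-f_Q)_j$, that never runs from higher to lower $f_P$.

These are linear conditions in which no rate appears. The pair (P, P) is always linked, because each class is connected and its sources sum to zero.

When all transitions are allowed, (a) says that the sources in any class of P have a nonnegative sum over the states with $f_Q>t$, for every t. Necessity follows by summing outflows. For sufficiency, order the class by decreasing $f_Q$ and pass the partial sums along that chain. Condition (b) is the same with P and Q exchanged and the sign reversed. In particular, (P, Q) is then linked whenever Q subdivides P.

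## Results and Discussion

**Main Result and Strategy.**

**Theorem.** *For 0 < x < 1, the point x + iy belongs to $\mathcal R$ if and only if $y_-(x)\le y\le y_+(x)$, where $y_\pm\ge0$ and $y_-^2$ and $y_+^2$ are the minimum and maximum of*

$$[x-s(Q)]\,[s(P)-x]\tag{3}$$

*over the linked pairs with $s(Q)\le x\le s(P)$. If all transitions are allowed, $y_+^2=x(1-x)$.*

Varying one element of a network is known to trace a circular arc,¹⁰ and circular bounds are known for composite dielectrics.¹¹ The proof uses a Jacobian test for boundary points that is standard in robust control.¹² The new step is that the resulting equations can be solved for every network, and that their solutions are pairs of partitions.

**Infinitely Fast Transitions.** Orient each transition e = (j, k) and write $\delta\phi_e=\phi_j-\phi_k$. Allow $0\le c_e\le\infty$. Let V be the space of functions with $\delta\phi_e=0$ wherever $c_e=\infty$, and put

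$$\mathcal E(\phi,\psi)=\sum_{c_e<\infty}c_e\,\delta\phi_e\,\delta\psi_e.$$

Since $\mathcal E$ is real and symmetric, there is a unique $u\in V$ with

$$\langle\phi,u\rangle+i\,\mathcal E(\phi,u)=\langle\phi,f\rangle\quad\text{for all }\phi\in V.\tag{4}$$

Set $z=1-\langle f,u\rangle$, which agrees with eq 1 for finite rates.

**Lemma 1.** *The map $c\mapsto z$ is continuous on $[0,\infty]^G$, and its image is $\mathcal R$. Wherever $0<c_e<\infty$,*

$$\partial z/\partial c_e=i(\delta u_e)^2.\tag{5}$$

*Proof.* Taking $\phi=\bar u$ in eq 4 gives $\langle\bar u,u\rangle\le1$ and $0\le y=\mathcal E(\bar u,u)\le1$. Suppose $c^{(n)}\to c$. The solutions $u^{(n)}$ are bounded, and $\delta u^{(n)}_e\to0$ wherever $c_e=\infty$. Every limit point therefore lies in V. It satisfies eq 4, because test functions in V do not involve the diverging rates. Uniqueness gives continuity. The cube is compact and positive finite rates are dense in it, so the image is $\mathcal R$.

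For eq 5, differentiate eq 4 with respect to $c_e$ and take φ = u. Equation 4 with $\phi=\partial u/\partial c_e$ then gives $\langle f,\partial u/\partial c_e\rangle=-i(\delta u_e)^2$. ∎

Infinite rates within the classes of P and zero rates between them give $u=f_P$. Thus every s(P) belongs to $\mathcal R$.

**Boundary of the Attainable Region.** For a pair (P, Q) define the semicircle

$$z(\theta)=s(P)\cos^2\theta+s(Q)\sin^2\theta+i\,[s(P)-s(Q)]\sin\theta\cos\theta,\qquad0\le\theta\le\pi/2.\tag{6}$$

On it, y² equals expression 3.

**Lemma 2.** *Every boundary point of $\mathcal R$ lies on the semicircle of a linked pair.*

*Proof.* Choose c giving that point. If two derivatives in eq 5 were linearly independent over the reals, the inverse function theorem would make the point interior. All of them therefore lie on one line $ie^{2i\theta}\mathbb R$, with $0\le\theta<\pi/2$.

Write $u=e^{i\theta}(\alpha+i\beta)$ with α and β real. On every transition with $c_e>0$, either $\delta\alpha_e=0$ or $\delta\beta_e=0$. Both vanish if $c_e=\infty$. For real φ in V, eq 4 separates into

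$$\langle\phi,\alpha\rangle-\mathcal E(\phi,\beta)=\cos\theta\,\langle\phi,f\rangle,\qquad
\langle\phi,\beta\rangle+\mathcal E(\phi,\alpha)=-\sin\theta\,\langle\phi,f\rangle.\tag{7}$$

Let the classes of P be the components formed by the transitions with $c_e>0$ and $\delta\alpha_e=0$. Define Q in the same way from β.

If φ is constant on the classes of P, then φ ∈ V and $\mathcal E(\phi,\beta)=0$, since every term contains a vanishing factor. As α is itself constant on these classes, the first of eqs 7 gives $\alpha=\cos\theta\,f_P$. Likewise $\beta=-\sin\theta\,f_Q$. Substituting into $z=1-\langle f,u\rangle$ gives eq 6.

If θ = 0, then z = s(P), which belongs to the linked pair (P, P). Otherwise eqs 7 become

$$\langle\phi,f-f_P\rangle=\tan\theta\;\mathcal E(\phi,f_Q),\qquad
\langle\phi,f-f_Q\rangle=-\cot\theta\;\mathcal E(\phi,f_P).\tag{8}$$

On transitions of finite rate put $J_e=\tan\theta\,c_e(\delta f_Q)_e$. These currents run toward lower $f_Q$. They are nonzero only where $\delta\beta_e\ne0$, hence only within classes of P.

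By the first of eqs 8, the difference between the sources required in (a) and the sources of J sums to zero on each cluster joined by infinite rates. It can therefore be carried by currents inside these clusters, where $f_Q$ is constant. This proves (a). The currents $K_e=-\cot\theta\,c_e(\delta f_P)_e$ prove (b) in the same way. ∎

**Lemma 3.** *The whole semicircle of every linked pair lies in $\mathcal R$.*

*Proof.* Let J and K be the flows in (a) and (b), and fix 0 < θ < π/2. Choose

- $c_e=\infty$ if $(\delta f_P)_e=(\delta f_Q)_e=0$;
- $c_e=\cot\theta\,J_e/(\delta f_Q)_e$ if only $(\delta f_P)_e$ vanishes;
- $c_e=-\tan\theta\,K_e/(\delta f_P)_e$ if only $(\delta f_Q)_e$ vanishes;
- $c_e=0$ otherwise.

The directions of the flows make these rates nonnegative. For φ ∈ V, summation by parts gives $\langle\phi,f-f_P\rangle=\sum_eJ_e\delta\phi_e$, and similarly for K. These identities are eqs 8. Hence $u=e^{i\theta}(\cos\theta\,f_P-i\sin\theta\,f_Q)$ solves eq 4, and z is given by eq 6. Since y ≥ 0, this also shows that s(P) ≥ s(Q). ∎

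*Proof of the Theorem.* By eq 1, multiplying positive rates by a common factor moves x continuously and strictly monotonically through (0, 1). The section of $\mathcal R$ at x is therefore nonempty and compact. Its lowest and highest points are boundary points. By Lemmas 2 and 3 their heights are $y_-$ and $y_+$.

Now let $y_-<y<y_+$. Choose positive rate sets $c^0$ and $c^1$ whose points approximate $x+iy_-$ and $x+iy_+$, with real parts $x_0$ and $x_1$. Rescale $(1-t)c^0+tc^1$ so that its real part is $(1-t)x_0+tx_1$. The scale factor is unique and continuous in t, and equals 1 at both ends. Some t therefore gives the imaginary part y. Improving the approximations shows that $x+iy\in\mathcal R$.

Finally, eq 1 is a convex combination of points on the Debye semicircle $y^2=x(1-x)$. The rates $W_{j\to k}=p_k/\tau$ attain that semicircle. ∎

**Condition for a Second Process.** Two well-separated processes produce a plateau in χ′ on which χ″ is small. The following result decides where this can happen.

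**Corollary 1.** *Let 0 ≤ a < b ≤ 1. The inequality*

$$y^2\ge(x-a)(b-x)\tag{9}$$

*holds for all rates and frequencies if and only if no plateau value lies strictly between a and b.*

*Proof.* Only a < x < b needs attention. The lowest point of $\mathcal R$ at x lies on a semicircle, by Lemma 2. If no plateau value intervenes, its ends satisfy s(Q) ≤ a and s(P) ≥ b, which gives eq 9. Conversely, a plateau value in (a, b) is a point of $\mathcal R$ with y = 0, and nearby finite rates violate eq 9. ∎

Neither this proof nor Lemma 2 requires G to be connected.

Taking (a, b) centered on x shows that **every measured point has a plateau value within a distance y of x**. Next, define

$$s_*=\max_P\,\min\{s(P),\,1-s(P)\}.$$

Taking $(a,b)=(s_*,1-s_*)$ gives the greatest possible depression of the Cole-Cole curve below the Debye semicircle:

$$\sup\left(\tfrac12-\left|z-\tfrac12\right|\right)=s_*.\tag{10}$$

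Equality is approached at the maximizing partition.

For two Debye processes with intensities w and 1 − w and a ratio R of relaxation times, the minimum over frequency of $|2z-1|^2$ is $1-4w(1-w)[(R-1)/(R+1)]^2$. Hence

$$w(1-w)\left(\frac{R-1}{R+1}\right)^2\le s_*(1-s_*).\tag{11}$$

The weaker of two widely separated processes thus has a limiting intensity of at most $s_*$.

**Three-Level Systems.** Let $m_1>m_2>m_3$, with all transitions allowed. Besides 0 and 1, the plateau values are

$$s_{jk}=\frac{p_jp_k(f_j-f_k)^2}{p_j+p_k}.$$

Each two-state class carries a single current, so conditions (a) and (b) reduce to comparing signs. The linked semicircles have diameters [0, 1], $[0,s_{jk}]$ and $[s_{jk},1]$, together with $[s_{12},s_{13}]$ if $m_2\ge\langle m\rangle$ and $[s_{23},s_{13}]$ if $m_2\le\langle m\rangle$.

The last kind of arc can form part of the boundary. For equal populations and m = (2, 1, −3), the values $(s_{12},s_{23},s_{13})$ are (1, 16, 25)/28. At x = 2/28 the arc $[s_{12},s_{13}]$ gives $y_-^2=23/784$. The other arcs give at least 26/784.

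The intensity ratio found in ref 6 corresponds to one of the three plateau values, the one that joins the two ground states. The other two matter as well. If the third state is nonmagnetic and lies at an energy Δ, the symmetric rates of ref 6 give a single process. The exact limit over all rates is $s_*=1/[2(1+e^{\Delta/k_BT})]$.

**Molecules with an Isolated Ground Doublet.** Let two states, + and −, have moments $\pm m_0$. Let ε be the total population of all other states, however many there are.

**Corollary 2.** *(i) In zero field, suppose that ε < 1/4 and that the mean square moment of the other states is at most $m_0^2$. Then eq 9 holds with*

$$a=4\varepsilon(1-\varepsilon),\qquad b=1-\varepsilon.\tag{12}$$

*Neither constant can be improved. The statement also holds for a powder, with moments read as vectors.*

*(ii) In any field, suppose that $|m_j|\le m_0$ for all j and that $\varepsilon^2\le4p_+p_-$. Let M be the maximum of t(1 − t) on $p_+\le t\le1-p_-$. Then eq 9 holds with*

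$$a=1-\left(\frac{p_+p_--\varepsilon^2/4}{M}\right)^2,\qquad b=\frac{p_+p_-}{(1-\varepsilon)M},\tag{13}$$

*whenever a < b.*

*Proof.* Set $m_0=1$. If P puts + and − in one class, their contribution to the within-class variance gives

$$\sigma^2s(P)\ge4p_+p_-/(1-\varepsilon).\tag{14}$$

Otherwise let X be the class containing +, with population $p_X$. The Cauchy-Schwarz inequality gives

$$\sigma^2[1-s(P)]\ge\frac{C^2}{p_X(1-p_X)},\qquad C=\sum_{j\in X}p_j(m_j-\langle m\rangle).\tag{15}$$

(i) Time reversal gives $p_\pm=(1-\varepsilon)/2$ and ⟨m⟩ = 0, and the hypothesis gives σ² ≤ 1. Equation 14 yields s ≥ 1 − ε. The other states have zero mean moment and $\sum p_j|m_j|\le\varepsilon$, so they contribute at least −ε/2 to C. Thus C ≥ (1 − 2ε)/2, and eq 15 yields $s\le1-(1-2\varepsilon)^2$. Corollary 1 now applies.

For sharpness, take one excited doublet, +′ and −′, with moments ±1, and allow all transitions. The partition {+, −}, {+′}, {−′} has s = 1 − ε. The partition {+, −′}, {−, +′} has s = 4ε(1 − ε).

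A powder average equals the response of three disconnected copies of the molecule, each of weight 1/3 and each carrying one Cartesian component of the moment. The total variance is at most 1/3. The easy-axis copy alone supplies one third of each lower bound above, so eq 12 is unchanged.

(ii) Here $\sigma^2\le1-\langle m\rangle^2\le4M$ and $p_X(1-p_X)\le M$. Write

$$C=\sum_{j\in X,\;k\notin X}p_jp_k(m_j-m_k).$$

The pair (+, −) contributes $2p_+p_-$. Other pairs involving + or − contribute nonnegative terms. The remaining pairs contribute at least −ε²/2. Equations 14 and 15 then give eq 13. ∎

In zero field, a well-separated fast satellite therefore carries at most 4ε(1 − ε) of the intensity, and a slow satellite at most ε. In a strong dc field the small parameter in eq 13 becomes $\varepsilon/p_-$. The restriction weakens once the excited states are as populated as the upper member of the doublet.

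**Mixtures.** Suppose that molecules r, differing in structure or in local field, contribute shares $\kappa_r$ of $\chi_T-\chi_S$, so that $z=\sum_r\kappa_rz_r$. Call a molecule *fast* at the measuring frequency if $x_r\ge(a+b)/2$.

**Corollary 3.** *If every molecule obeys eq 9, the total share κ of fast molecules satisfies*

$$\frac{x-y-a}{1-a}\le\kappa\le\frac{x+y}{b}.\tag{16}$$

*Proof.* Equation 9 gives $x_r\ge b-y_r$ for fast molecules and $x_r\le a+y_r$ for the rest. Averaging, with $0\le x_r\le1$, gives $\kappa b-y\le x\le\kappa+(1-\kappa)a+y$. ∎

A plateau height therefore measures a fraction of the sample, with an error bound that requires no fitted line shape.

**Origin of the Two Signals in Mn₁₂.** For S = 10 and D = −0.50 cm⁻¹, the first excited doublet lies at 13.7 K. Table 1 lists the resulting limits.

**Table 1.** Largest intensity of a well-separated satellite for one Mn₁₂ species in zero field.

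| T (K) | ε | fast satellite | slow satellite |
|---|---|---|---|
| 2.0 | 0.0011 | 0.43% | 0.11% |
| 2.5 | 0.0042 | 1.7% | 0.42% |
| 3.0 | 0.011 | 4.2% | 1.1% |

A direct test can be made with the *p*-chlorobenzoate complex of ref 2. Its χ′T has plateaus of 44 cm³ K mol⁻¹ at 6-10 K and 23 cm³ K mol⁻¹ at 2.6-3.6 K, which we take as the 50 Hz values. The larger of its two χ″ maxima at 50 Hz is 2.28 cm³ mol⁻¹.

Consider T = 3.0 K, where $\chi_T$ and $\chi_S$ were not measured. We allow the wide ranges

$$40\le\chi_TT\le55,\qquad0\le\chi_ST\le10\qquad(\text{cm}^3\text{ K mol}^{-1}).$$

For comparison, doublets with $m_S=\pm9$ and ±10 have powder Curie constants of 40.5 and 50 at g = 2. The transverse susceptibility $g^2\mu_B^2S/[(2S-1)|D|]$ gives a powder value $\chi_ST\approx2.2$.

Put $A=(\chi'-\chi_S)T$ and $B=(\chi_T-\chi')T$, so that 13 ≤ A ≤ 23 and 17 ≤ B ≤ 32. For a single species satisfying Corollary 2(i) with ε ≤ 0.05, eq 9 holds with a = 0.19 and b = 0.95. It requires

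$$(\chi''T)^2\ge(0.81A-0.19B)(0.95B-0.05A).\tag{17}$$

The right side is a product of positive linear functions, so its minimum on the rectangle occurs at a corner. The four corner values are 113, 132, 231 and 367. A single species would therefore need **χ″ ≥ 3.5 cm³ mol⁻¹ at 3.0 K**. The measured value does not exceed 2.28 at any temperature.

Within the model and these ranges, either the sample is heterogeneous, or more than 5% of its population at 3 K lies outside one doublet. The second possibility is unlike the known Mn₁₂ spectra. The 275 GHz splitting of a fast isomer⁵ gives ε ≈ 0.012. Hill et al. also found evidence for a low-lying multiplet, but an extra doublet at 10 K would raise ε only to 0.046. The spectrum of the *p*-chlorobenzoate itself was not reported in ref 2, so ε ≤ 0.05 remains an input.

With the nominal values $\chi_TT=44$ and $\chi_ST=2.2$, the data give x = 0.498 and y ≤ 0.164. Equation 16 then places the fast share between 0.17 and 0.70. The interval is wide partly because the peak value of χ″ was used in place of its smaller value on the plateau.

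## Concluding Comments

The set of ac susceptibilities attainable by one species has been determined exactly for any finite level scheme obeying a detailed-balance rate equation. It is bounded by semicircles joining the plateau values of linked partitions. This replaces the premise of one peak per species² and the three-level exception to it⁶ with a necessary and sufficient criterion.

For a Mn₁₂ species with an isolated ground doublet, no combination of barriers, tunneling channels and spin-phonon rates can produce two processes of comparable intensity at 2-3 K. Two populations of molecules are required.

The theorem does not identify what distinguishes these populations, or why one relaxes faster. Those conclusions still rest on experiment. The persistence of both peaks in frozen solution² weighs against a dipolar origin, and the structural and EPR results²⁻⁵ point to the orientation of a Jahn-Teller axis.
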